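# Transport on weighted networks: exact scaling of the superhighways when the weights are correlated

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramasco and Gonçalves found numerically that positive correlations between the weights of adjacent links greatly enlarge the superhighways of a Barabási-Albert network, while negative ones have little effect. We determine this effect rigorously for large size $N$. In a class of models that accommodates any two-point weight distribution, the gain is controlled by the probability that two adjacent links are both very heavy. As this probability grows, the gain passes from an explicit constant, through powers of $N$ with a continuously varying exponent, to the maximal order $N^{1/2-o(1)}$. For the recursive weight assignment of Ramasco and Gonçalves, run with random visiting priorities, we prove that their positively correlated distribution attains this maximal order whenever the mean weight is finite. Their anticorrelated distribution never does.

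## I. Introduction

The links of most real networks carry weights, and traffic concentrates on the best of them [1]. Wu *et al.* [2] isolated this part of a network by deleting the worst links until the percolation threshold is reached. The largest remaining cluster is the *superhighway*. Ramasco and Gonçalves [3] asked how it responds to correlations between adjacent weights that do not originate in the degrees. They simulated Barabási-Albert (BA) networks [4] of $10^5$ nodes. Positive correlations raised the weight of the superhighway by orders of magnitude, whereas negative ones lowered it only slightly.

Related theory covers degree-dependent weights [5], and node-dependent transmission or removal on configuration models [6,7]. Rigorous work on growing networks has concentrated on independent removal. The closest result is due to Riordan [8]. If each link of a BA network with $m\ge2$ links per new node is kept with probability $p$, and $N\to\infty$ before $p\to0$, the giant component occupies a fraction

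$$\exp\Big[-\frac{1+o(1)}{2p}\ln\frac{m+1}{m-1}\Big].\tag{1}$$

Superhighways belong to a different regime, in which $p$ vanishes as $N$ grows. Mörters and Schätze [9] recently solved that regime for independent percolation on graphs of preferential attachment type with degree exponent in $(2,3)$. They note that exponent $3$, the BA value, is not covered by the corresponding work on rank-one graphs. For exponents above $3$, subcritical clusters are treated in Refs. [10,11].

Three questions remain. How does the gain found in Ref. [3] scale with $N$? Which feature of the correlations produces it? Why is the response so asymmetric? We answer them here. Our results extend Eq. (1) both to correlated weights and to $p$ of order $1/\ln N$. To our knowledge, the finite-size statements are new even for independent weights.

Section II defines the models and Sec. III the measures of correlation. Section IV states and proves the two general theorems. Section V applies them to the distributions and the algorithm of Ref. [3], and Sec. VI concludes.

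## II. Methods to introduce weight-weight correlations

We use the sequential BA model [12] with fixed $m\ge2$. Node $2$ sends $m$ links to node $1$. Each node $v=3,\dots,N$ then sends $m$ links, one after another, to older nodes chosen in proportion to their current degrees. Multiple links are allowed.

The correlated distributions of Ref. [3] are $P_+\propto(w+w')^{-2-\alpha}$ and $P_-\propto(ww'+1)^{-1-\alpha}$, with $w,w'>1$. We write $P(w)$ for the marginal. Direct integration gives, for $P_+$,

$$\Pr(w>t)=\Big(\frac2{1+t}\Big)^\alpha,\qquad w'=1+(1+w)Y,\qquad \Pr(Y>y)=(1+y)^{-1-\alpha},\tag{2}$$

with $Y$ independent of $w$. For $P_-$ it gives

$$\Pr(w>t)\sim\frac{t^{-\alpha}}{F_\alpha},\qquad \Pr(w'>t\mid w)=\Big(\frac{w+1}{wt+1}\Big)^\alpha,\tag{3}$$

where $F_\alpha=\alpha\int_0^1s^{\alpha-1}(1+s)^{-\alpha}ds<1$.

**The recursive assignment** [3]. A seed link receives a weight from $P(w)$ and its two ends are visited. Afterwards one repeatedly visits an *accessible* node, meaning an unvisited node that has a weighted link. The links of this node are listed, starting with the one through which it was accessed. Each unweighted link is drawn from $P(\cdot\mid w)$, where $w$ is the weight of its predecessor in the list.

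Reference [3] does not fully specify the two orders involved. We list the remaining links of a node in order of creation. In the *priority order*, nodes carry independent uniform priorities in $[0,1]$, and the accessible node of highest priority is visited next.

**Port models.** Each node $v$ draws a profile consisting of numbers $x_{v1},\dots,x_{vm}$ and a probability law $\nu_v$. Profiles are independent, identically distributed and independent of the network. Their law is otherwise arbitrary, and infinite values are allowed. If the $j$th link of $v$ lands on $u$, its weight is $\min(x_{vj},y)$, with $y$ a fresh sample from $\nu_u$. Two cases are of particular interest.

- In *sender models*, $y=\infty$. Generating $x_{v1},\dots,x_{vm}$ by the stationary recursion realizes any symmetric $P(w,w')$ on consecutive links.
- In the *receiver model*, $x=\infty$ and $y=1+2E/h_u$. Here $E$ is a standard exponential and $h_u$ is a Gamma($\alpha$) variable attached to the node. Every two links received by a node then have exactly the law $P_+$, whatever its degree.

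## III. Measures of weight correlations

We *retain* the links with $w>t$, and call $p$ their expected fraction. Let $H$ be the number of nodes of the largest retained cluster and $W$ its total weight, with ties broken by node label. The gains are

$$S=H/H_{\rm rand},\qquad \Omega=W/W_{\rm rand}.$$

The denominators refer to the same network with its weights randomly permuted. We use one permuted copy, where Ref. [3] averages over copies.

Reference [3] fixes $p$ by the Molloy-Reed criterion [13], $p=\langle k\rangle/\langle k(k-1)\rangle$. Since $\langle k^2\rangle\simeq m(m+1)\ln N$, we take as its working point

$$p\ln N\to\kappa_0=\frac{2}{m+1}.\tag{4}$$

In a port model put $n_v=\#\{j:x_{vj}>t\}$ and $b_v=\nu_v((t,\infty])$, so that $p=\langle n\rangle\langle b\rangle/m$. For two links meeting at one node, the ratio $\Pr(w>t,w'>t)/p^2$ equals

$$r_{\rm in}=\frac{\langle b^2\rangle}{\langle b\rangle^2},\qquad r_{\rm mix}=\frac{\langle nb\rangle}{\langle n\rangle\langle b\rangle},\qquad r_{\rm out}=\frac{m\langle n(n-1)\rangle}{(m-1)\langle n\rangle^2},$$

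according as the node received both links, received one, or sent both (averaged over the link indices). Define

$$A=\tfrac{m+1}{2}\langle b^2\rangle,\qquad B=\tfrac12\langle nb\rangle=\tfrac m2\,p\,r_{\rm mix},\qquad C=\tfrac1{2m}\langle n(n-1)\rangle,$$

$$G=\sqrt{AC}=\tfrac p2\sqrt{(m^2-1)\,r_{\rm in}r_{\rm out}},\qquad L=\int_0^\infty\frac{dz}{G+2Bz+Gz^2}.\tag{5}$$

The correlations will enter the leading-order size only through $L$. In a sender model with $r_{\rm out}=r$ we have $L=\kappa_c(r)/p$, where

$$\kappa_c(r)=\int_0^\infty\frac{2\,dz}{1+2mz+(m^2-1)rz^2},\qquad \kappa_c(1)=\ln\frac{m+1}{m-1}.\tag{6}$$

## IV. Transport properties

Limits are taken as $N\to\infty$, in probability, and "whp" means with probability tending to one. The threshold and the law of the profiles may depend on $N$. The letter $c$ denotes positive constants.

**Theorem 1.** *In a port model with $G\to0$, $1/G=O(\ln N)$ and $B=O(G)$,*

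$$\ln(N/H)=\big(\tfrac12+o(1)\big)\min(L,\ln N).\tag{7}$$

For independent weights and $L<\ln N$, this has the form of Eq. (1). When $L$ exceeds $\ln N$, the next theorem gives the prefactor as well.

**Theorem 2.** *Consider a sender model with $r_{\rm out}\to r\in(0,\infty)$, $\langle n(n-1)(n-2)\rangle=O(p^3)$ and $p\ln N\to\kappa\in(0,\kappa_c(r))$. The largest number of nodes in a cluster and the largest number of links in a cluster are both $(1+o(1))\,\Xi(\kappa,r)\,Z\,p\sqrt N$, where*

$$\Xi(\kappa,r)=\Big[\cosh\frac{\gamma\kappa}2-\frac m\gamma\sinh\frac{\gamma\kappa}2\Big]^{-1},\qquad\gamma^2=m^2-(m^2-1)r.\tag{8}$$

*The random variable $Z\in(0,\infty)$ does not depend on the weights. The number $\gamma$ may be imaginary, and $\gamma=0$ is understood as a limit.*

The idea of describing BA percolation by an integral operator on the ages of the nodes is taken from Ref. [8]. That work uses a branching process independent of $N$. We work directly on the finite network.

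The hypotheses imply $L\asymp1/G\to\infty$. Since $A$ and $C$ are bounded, $A$, $C$, $\langle b\rangle$ and $\langle n\rangle$ are all at least $cL^{-2}$. It suffices to argue along subsequences on which $L/\ln N$ converges, $GL\to g>0$ and $BL\to\beta\ge0$.

### A. Ports

We use Theorem 2.1 of Berger, Borgs, Chayes and Saberi [12]. Let $\psi_1=1$, let $\psi_u\sim{\rm Beta}(m,(2u-3)m)$ be independent for $u\ge2$, and put $Q_v=\prod_{i=2}^v(1-\psi_i)$. The theorem states that, given the $\psi$'s, all links choose their targets independently. A link of $v$ chooses $u<v$ with probability $\psi_uQ_{v-1}/Q_u$.

The increments of $\ln(\sqrt v\,Q_v)$ are independent, with means and variances $O(v^{-2})$. Hence $\sqrt v\,Q_v\to Q\in(0,\infty)$ almost surely. The variables $\chi_u=2mu\psi_u$ have uniformly bounded moments of every order, and tend in law to Gamma($m$). With $\sigma=(A/C)^{1/4}$, set

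$$a_u=\frac{\sqrt{2m}\,b_u\psi_uQ}{\sigma Q_u}\simeq\frac{b_u\chi_u}{\sigma\sqrt{2mu}},\qquad \eta_v=\frac{\sigma Q_{v-1}}{\sqrt{2m}\,Q}\simeq\frac{\sigma}{\sqrt{2mv}}.\tag{9}$$

The factors hidden in $\simeq$ do not depend on $N$, and tend to $1$ almost surely as the label grows.

We condition on the *environment*, consisting of all $\psi_v$, $n_v$ and $b_v$, with $n_1=0$. Node $v$ has one *inlet* of size $a_v$ and $n_v$ *stubs* of size $\eta_v$. We call these its ports, and write $|\xi|$ for the size of a port $\xi$. Independently, each stub of $v$ becomes a retained link to $u<v$ with probability $\eta_va_u$, or is lost. By Markov's inequality, the totals $\Sigma_a=\sum a_v$ and $\Sigma_\eta=\sum n_v\eta_v$ are at most $L^{O(1)}\sqrt N$ whp.

A *window* is a deterministic range of labels $[v_0,v_1]$ with $\ln(v_1/v_0)/L\to\lambda\in(0,\infty)$. Its nodes have positions

$$s_v=\lambda\,\frac{\ln(v/v_0)}{\ln(v_1/v_0)}\in[0,\lambda].$$

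Inlets of older nodes are given position $0$. A *test function* is a pair $f=(f_i,f_o)$ of bounded piecewise continuous functions of position, evaluated on inlets and stubs respectively. With sums restricted to the window, define

$$(K_Nf)_i(v)=\sum_{y>v}n_y\eta_y\big[a_yf_i(s_y)+(n_y-1)\eta_yf_o(s_y)\big],$$

$$(K_Nf)_o(v)=\sum_{u<v}a_u\big[a_uf_i(s_u)+n_u\eta_uf_o(s_u)\big],$$

$$(Kf)_i(s)=\int_s^\lambda(\beta f_i+gf_o),\qquad (Kf)_o(s)=\int_0^s(gf_i+\beta f_o).$$

**Lemma 1.** *For each test function, $K_Nf-Kf\to0$ uniformly.*

*Proof.* Without the hidden factors in Eq. (9), the terms $a_v^2$, $n_va_v\eta_v$ and $n_v(n_v-1)\eta_v^2$ are independent for different $v$. Their means are $G/v$, $B/v$ and $G/v$, up to factors $1+O(1/v)$. Labels below $e^{\sqrt L}$ contribute $O(L^{-1/2})$ in mean, and the others have total variance at most $L^{O(1)}e^{-\sqrt L}$.

The three sums over any interval of positions therefore tend to $g$, $\beta$ and $g$ times its length. Monotonicity makes this convergence uniform over intervals. Approximating $f$ by step functions finishes the proof. ∎

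**Lemma 2.** *If $\lambda<1$, there is a test function $\phi^+\ge c$ with $K\phi^+\le\lambda'\phi^+$ for some $\lambda'<1$. If $\lambda>1$, there is a test function $\phi^-\ge0$ with $K\phi^-\ge\lambda'\phi^-$ for some $\lambda'>1$. Its nonzero values are at least some $\delta>0$, it has $\phi_i^-(0)=1$, and $\phi^-_o$ vanishes near $0$.*

*Proof.* Solve

$$U'=-\beta U-gD,\qquad D'=gU+\beta D,\qquad U(0)=1,\quad D(0)=0.\tag{10}$$

The ratio $z=D/U$ obeys $z'=g+2\beta z+gz^2$, so by Eq. (5) it diverges exactly at $s=1$. Thus $U$ first vanishes at $1$, with $U'(1)<0$, and $D>0$ on $(0,1]$. It follows that $\phi(s)=(U(s/\lambda),D(s/\lambda))$ satisfies $K\phi=\lambda\phi$.

For $\lambda<1$, build this eigenfunction on an interval of length $\lambda'\in(\lambda,1)$ and restrict it to the central part of length $\lambda$.

For $\lambda>1$, obtain $\phi^-$ by replacing the values of $\phi$ below $\delta$ by zero. The components of $K(1,1)$ and $\phi$ vanish linearly at the same ends, so $K(1,1)\le c\phi$. Hence $K\phi^-\ge(\lambda-c\delta)\phi$, and a small $\delta$ suffices. ∎

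### B. Counting paths

Distinct links use distinct stubs, so they are retained independently given the environment. Consider the retained self-avoiding paths that start at a port $\xi$ and have all interior nodes in the window. Their expected number is at most

$$|\xi|\sum_{k\ge0}(K_N^kh)(\xi),\qquad h_i=\Sigma_\eta,\quad h_o(v)=\sum_{u<v}a_u.\tag{11}$$

If $\lambda<1$, Lemmas 1 and 2 show that $K_N$ contracts $\phi^+$ whp. The bound (11) is then at most

$$c\,|\xi|\,(\Sigma_a+\Sigma_\eta).\tag{12}$$

### C. Exploring a cluster

Take a window with $v_0\ge N^\epsilon$. Take also a root $u_0<v_0$, chosen from the environment, with $a_{u_0}\ge L^{-O(1)}$. A rule based on type and position declares some ports *admitted*. Initially only the inlet of the root is waiting. At each step we open one waiting port, as follows.

- For an inlet, we examine the stubs of each younger undiscovered node of the window, stopping at the first that links to it. If there is such a stub, that node is discovered.
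- For a stub, we reveal its fate. If it links to an undiscovered node of the window, that node is discovered.

The ports of a discovered node, except the stub used to reach it if there is one, are *created*. The admitted ones among them start waiting. Let $\xi_k$ be the $k$th opened port and $T_k=\sum_{j\le k}|\xi_j|$. We stop when nothing is waiting, or when $T_k\ge V=\sqrt{v_0}\,e^{-\sqrt L}$.

**Lemma 3.** *For a test function $f$, let $X_k$ be the sum of $|\xi|f(\xi)$ over the ports created in the first $k$ steps. Uniformly in $k\ge1$ until the exploration stops,*

$$X_k=\sum_{j\le k}|\xi_j|\,(Kf)(\xi_j)+o(T_k).\tag{13}$$

*Proof.* Put $\omega_v=a_v+n_v\eta_v$ and $\Gamma=\sum\omega_v^3$, summed over the window. Whp, $\Gamma$ and all $\eta_v$ in the window are at most $L^{O(1)}v_0^{-1/2}$, and every port that can be opened has size below $V$. Hence $T_k\le2V$, $V\Gamma\to0$ and $V\max\eta_v\to0$.

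All that is known about an unused stub is that it avoids certain opened inlets. These have total probability at most $2V\eta_v=o(1)$. Opening an inlet $\xi$ therefore discovers each undiscovered younger node $y$ with probability $(1+o(1))|\xi|n_y\eta_y$, independently. Opening a stub $\xi$ discovers each undiscovered older node $u$ with probability $(1+o(1))|\xi|a_u$, and these events are mutually exclusive.

Let $\Delta$ be the sum of $\omega_v^2$ over the discovered nodes of the window. Its final expectation is at most $4V\Gamma\to0$. The conditional mean of $X_k-X_{k-1}$ is

$$|\xi_k|\big[(K_Nf)(\xi_k)+O(\Delta)+o(1)\big],$$

and its conditional variance is at most $c|\xi_k|\Gamma$.

Let $M_k$ be the martingale part of $X_k$. Since $T_j$ is known before step $j$, the sum $\tilde M_k=\sum_{j\le k}(M_j-M_{j-1})/T_j$ is also a martingale. Its second moment is at most

$$c\Gamma\,\Big\langle\sum_j|\xi_j|/T_j^2\Big\rangle\le 2c\Gamma/a_{u_0}\to0.$$

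Doob's inequality gives $\max_j|\tilde M_j|\to0$, and summation by parts gives $|M_k|\le2T_k\max_j|\tilde M_j|$. Lemma 1 completes the proof. ∎

**Lemma 4.** *If $\lambda>1$, whp the exploration connects the root to nodes whose inlets have total size at least $cV$.*

*Proof.* Admit the ports on which $\phi^->0$. By Eq. (13), the sum of $|\xi|\phi^-(\xi)$ over the waiting ports is at least $(\lambda'-1)\delta T_k-o(T_k)>0$. So the exploration continues until $T_k\ge V$.

If inlets account for half of $T_k$, we are done. Otherwise apply Eq. (13) to $f=(1,0)$. We have $(Kf)_o(s)=gs$, which is bounded below on admitted stubs. The created inlets then have total size at least $cV$. ∎

Suppose finally that an explored set has total inlet size $\Lambda$. The stubs of the nodes $y>v_1$ have not been examined. These nodes attach to the set independently, with probabilities

$$1-(1-\eta_y\Lambda)^{n_y}\ge n_y\eta_y\Lambda/m.\tag{14}$$

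The number that attach is concentrated whenever its mean diverges.

### D. Proof of Theorem 1

*Upper bound.* Let $\bar L=\min(L,\ln N)$ and use the window $[v_0,N]$ with $v_0=Ne^{-(1-\epsilon)\bar L}$. It has $\lambda<1$.

A node of the window that is connected to a label below $v_0$ is reached by a path which starts at the inlet of such a label and then stays in the window. By Eq. (12), the clusters containing labels below $v_0$ have expected total size at most

$$v_0+c(\Sigma_a+\Sigma_\eta)\sum_{u<v_0}a_u\le L^{O(1)}\sqrt{Nv_0}.$$

The other clusters contain in expectation at most $c(\Sigma_a+\Sigma_\eta)^2\le L^{O(1)}N$ pairs of nodes. Markov's inequality gives $H\le L^{O(1)}Ne^{-(1-\epsilon)\bar L/2}$ whp, and $\ln L=o(\bar L)$.

*Lower bound.* We have $\Pr(b\ge\langle b\rangle/2)\ge\langle b\rangle/2\ge cL^{-2}$. So whp one of the first $L^3$ nodes has $b_u\ge\langle b\rangle/2$ and $\chi_u\ge1$, and it can serve as a root.

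By Chebyshev's inequality, $\sum_{y>N/2}n_y\eta_y\ge L^{-O(1)}\sqrt N$ whp. Equation (14), applied to the root alone, gives $H\ge L^{-O(1)}\sqrt N$. This suffices if $\lim L/\ln N\ge1$.

Otherwise take $v_1=N/2$ and $v_0=v_1e^{-(1+\epsilon)L}$, with $\epsilon$ small enough that $v_0$ exceeds a positive power of $N$. Lemma 4 and Eq. (14) give

$$H\ge L^{-O(1)}V\sqrt N=Ne^{-(1+\epsilon)L/2-o(L)}.$$

Letting $\epsilon\to0$ in both bounds proves Eq. (7). ∎

### E. Proof of Theorem 2

The window $[1,N]$ has $\lambda=\kappa/\kappa_c(r)<1$, so $(1-K)^{-1}=\sum_kK^k$ converges by Lemma 2. Equation (10) shows that

$$f^*=(1-K)^{-1}(1,0)=(U,D)/U(\lambda).$$

Here $U''=(\beta^2-g^2)U$, $U'(0)=-\beta$, $\beta\lambda=m\kappa/2$ and $g\lambda=\frac\kappa2\sqrt{(m^2-1)r}$. Therefore $f_i^*(0)=\Xi(\kappa,r)$.

We also have $\sigma\asymp p^{-1/2}$, $\Sigma_\eta\sim\sigma p\sqrt{2mN}$ and $\Sigma_a\le c\Sigma_\eta$ whp. Thus

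$$a_u\Sigma_\eta\sim Z_u\,p\sqrt N,\qquad Z_u=2m\psi_uQ/Q_u\simeq\chi_u/\sqrt u.$$

Since $\sum Z_u^3<\infty$ almost surely, $Z=\max_uZ_u$ exists.

*The cluster of a fixed node $u$, from above.* Whp $n_u=0$, and

$$h/\Sigma_\eta+(\epsilon,\epsilon)\le h^\epsilon=\big(1+\epsilon,\ 2\epsilon+c\,\mathbf 1_{s>\lambda-\epsilon}\big).$$

By Lemma 1, $f=(1-K)^{-1}h^\epsilon$ satisfies $f\ge h/\Sigma_\eta+K_Nf$ whp. So the bound (11) is at most $a_u\Sigma_\eta f_i(s_u)$. As $N\to\infty$ and then $\epsilon\to0$, $f_i(s_u)\to\Xi$. The conditional mean number of self-avoiding paths from $u$ is therefore at most $(1+o(1))\,\Xi Z_up\sqrt N$.

*The same cluster, from below.* Explore from $u$ in the window $[N^\epsilon,N^{1-\epsilon}]$, admitting all ports, and let $K$ now refer to this window. Every opened port other than the first was created. So Eq. (13) gives, for $f\ge0$,

$$\sum_{j\le k}|\xi_j|\,(f-Kf)(\xi_j)\le a_uf_i(0)+o(T_k),$$

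with equality once nothing is waiting.

The choice $f=(1-K)^{-1}(1,1)$ shows that $T_k=O(a_u)$, so the exploration ends with nothing waiting. The choice $f=(1-K)^{-1}(1,0)$ then gives a total inlet size $\Lambda\sim a_u\,\Xi((1-2\epsilon)\kappa,r)$. For $y>N^{1-\epsilon}$ we have $\eta_y\Lambda\to0$, so the left side of Eq. (14) shows that $(1+o(1))\Lambda\Sigma_\eta$ nodes attach. Now let $\epsilon\to0$.

Every link of the cluster ends some self-avoiding path from $u$, obtained by appending it to a shortest path to its nearer end. Hence

$$\text{nodes}-1\le\text{links}\le\text{paths}.$$

The lower bound on the first and the bound on the mean of the last make all three asymptotic to $\Xi Z_up\sqrt N$.

*The other clusters.* We use a tree-graph bound in the manner of Ref. [14]. Consider a cluster with no label $\le R$. Any three of its nodes are joined to a center $v>R$ by link-disjoint paths, at most one of them empty. These paths leave $v$ through its inlet or through distinct stubs.

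Write $(n)_j$ for the falling factorial. By Eq. (12), the expected number of such triples is at most

$$c\,\Sigma_\eta^3\sum_{v>R}\sum_{j=0}^3(n_v)_j\,\eta_v^ja_v^{3-j}+c\,\Sigma_\eta^2\sum_v\sum_{j=0}^2(n_v)_j\,\eta_v^ja_v^{2-j}.$$

The second term is $O(pN)$ by Lemma 1. Since $\langle(n)_j\rangle=O(p^j)$, each summand of the first has mean $O((p/v)^{3/2})$ once the hidden factors are removed. The first term is therefore $O(R^{-1/2})(p\sqrt N)^3$ in probability.

So for large $R$, with probability close to one, all these clusters have fewer than $\epsilon p\sqrt N$ nodes. They have at most $m$ times as many links. Taking the maximum over $u\le R$ and letting $R\to\infty$ proves the theorem. ∎

## V. The "+" and "−" networks

We now work at the point (4).

### A. The permuted network

In a port model, links without a common node are independent given the network. The number $N_t$ of retained links thus has conditional variance at most $\sum k_v^2=O(N\ln N)$, and $N_t\sim pmN$.

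After permutation, the retained set is a uniform $N_t$-subset of the links. It can be placed whp between independent percolations of densities $(1\pm\epsilon)p$.

Now $\kappa_0<\kappa_c(1)$, because $\ln(1+x)>x/(1+x)$ at $x=2/(m-1)$. The Molloy-Reed point therefore lies strictly below the true threshold of the BA network, and Theorem 2 gives

$$H_{\rm rand}\sim\Xi(\kappa_0,1)\,Z\,p\sqrt N.\tag{15}$$

For $P_\pm$ with $\alpha>1$, the mean retained weight is $O(t)$. Hence $W_{\rm rand}\asymp tH_{\rm rand}=N^{1/2+o(1)}$. The total weight of the network is $O(N)$, so neither $S$ nor $\Omega$ can exceed $N^{1/2+o(1)}$.

### B. Three regimes

Consider a sender model with $r_{\rm out}\to r>0$. Define $r_*>1$ by $\kappa_c(r_*)=\kappa_0$. For $m=2$, $r_*\approx4.14$. Theorems 1 and 2 and Eq. (15) give the following, where the first row also assumes the third-moment condition of Theorem 2.

| Joint tail | Gain in size |
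|---|---|
| $r<r_*$ | $S\to\Xi(\kappa_0,r)/\Xi(\kappa_0,1)$ |
| $r_*\le r<\infty$ | $S=N^{\zeta+o(1)}$, with $\zeta=\frac12\big[1-\kappa_c(r)/\kappa_0\big]$ |
| $r=\infty$ | $S=N^{1/2-o(1)}$ |

The series defining $\Xi$ has positive terms that increase with $r$, and $\Xi(\kappa,0)=e^{m\kappa/2}$. In the first regime, therefore, the limit of $S$ is below one exactly when $r<1$, and it always exceeds

$$e^{m/(m+1)}\Big[\cosh\frac1{m+1}-m\sinh\frac1{m+1}\Big].$$

For $m=2$ this bound is $0.734$. Anticorrelation then costs less than 27% of the superhighway, while positive correlation can multiply it by a power of $N$.

*The "+" distribution.* By Eq. (2), $\Pr(w>t,w'>t)=t^{-\alpha}\sim2^{-\alpha}p$. So $r_{\rm in}r_{\rm out}\sim\tau/p$, with $\tau=2^{-\alpha}$ in the receiver model and in the sender model with $m=2$. For senders with general $m$, iterating Eq. (2) shows that $\tau$ is the average of $\langle\min(1,(Y_1\cdots Y_{j'-j})^\alpha)\rangle$ over $1\le j<j'\le m$. In all these cases $B/G\to0$ and $L\sim\pi/(2G)$, which gives

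$$S=\sqrt N\,\exp\Big[-(\pi+o(1))\sqrt{\frac{\ln N}{8(m-1)\tau}}\,\Big].\tag{16}$$

Since $W\ge t(H-1)$, we also have $\Omega=N^{1/2+o(1)}$ for $\alpha>1$.

*The "−" distribution.* In the sender model with $m=2$, Eq. (3) gives $r=F_\alpha<1$, so the first row applies. Condition on the network, the retained set and the permutation. Weights of different senders are then independent, and each retained $w/t$ has density $(1+O(1/t))\,\alpha y^{-1-\alpha}$ on $y>1$.

For $\alpha>1$, the weak law of large numbers makes the weight of either superhighway asymptotic to $t\alpha/(\alpha-1)$ times its number of links. So $\Omega$ has the same limit as $S$. At $\alpha=2$, for example, $r=2\ln2-1$ and both tend to $0.82$.

*The range estimator.* Reference [3] quantifies correlations by a ratio $\rho$. It compares the node average of $(w_{\max}-w_{\min})/(w_{\max}+w_{\min})$ with its value after permutation. This ratio does not determine the gain.

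Take any of the sender models above. Let each node, with probability $\epsilon$, copy its first weight onto all its $m$ links. The marginal is unchanged, and only $O(\epsilon N)$ nodes are affected before or after permutation. So $\rho$ changes by $O(\epsilon)$. But now $r_{\rm out}\ge\epsilon/p$, and $S=N^{1/2-o(1)}$ even if we started from $P_-$.

### C. The recursive assignment

The recursive assignment is not a port model, since all weights descend from one seed. It nevertheless shows the same contrast. Put

$$c_\alpha=2^\alpha F_\alpha=\sum_{j\ge0}2^{-j}\frac{\alpha}{\alpha+j}<2.$$

**Theorem 3.** *Assign the weights recursively, with $\alpha>1$, and work at the point (4).*

*(i) For $P_+$ and the priority order, $H=N^{1-o(1)}$, and both $S$ and $\Omega$ equal $N^{1/2+o(1)}$.*

*(ii) For $P_-$ and any visiting order chosen without looking at the weights, $S\le N^{\zeta+o(1)}$, where*

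$$\zeta=\tfrac12\max\Big(0,\,1-\frac{\kappa_c(1)}{c_\alpha\kappa_0}\Big)<\tfrac14.$$

*If $c_\alpha\kappa_0<\kappa_c(1)$, which holds for $m=2$ and $\alpha\le3$, then $S$ stays between two positive constants whp.*

*Proof.* Each link other than the seed is drawn conditionally on a parent link. This relation forms a tree of maximum degree three. Along any path of the tree the weights form the stationary chain, because $P(w,w')$ is symmetric.

The covariance of two retention indicators decays exponentially with their distance in the tree. For $P_-$ this follows from $P(w'\mid w)\ge cP(w')$. For $P_+$, run two copies of Eq. (2) with the same $Y$'s. After $d$ steps their mean distance is $O(\alpha^{-d})$, since $\langle Y\rangle=1/\alpha$. The density of $w$ is bounded, so the covariance is $O(\alpha^{-d/2})$.

Splitting the pairs of links at distance $\frac12\ln N$ gives ${\rm Var}\,N_t=O(N^{2-c})$. Thus $N_t\sim pmN$, and the conclusions of Sec. V A hold.

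*Part (ii).* By Eq. (3), each link is retained with a conditional probability between $(F_\alpha+o(1))p$ and $(c_\alpha+o(1))p$, whatever the earlier weights. The retained set lies between the corresponding independent percolations, and Theorems 1 and 2 apply to these. For $m=2$ and $\alpha\le3$, we have $c_\alpha\le c_3=24\ln2-15<\frac32\ln3=\kappa_c(1)/\kappa_0$.

*Part (i).* Call a node *fast* if its priority exceeds $1/2$, and *slow* otherwise. Call $v$ a *hub* if $v\le v_1=N/\ln^8N$ and $\chi_v\ge1$.

*Step 1: whp some connected set $\mathcal F$ of fast nodes is adjacent to every hub.* Keeping the nodes of priority above $1-\delta$ is a port model with $L=\kappa_c(1)/\delta$. Choose $\delta$ so that $L=\ln\ln N$. Theorem 1 then provides a connected fast set $\mathcal F_0$ of at least $N/\ln N$ nodes among the first $N/2$.

At time $N/2$, every hub has conditional mean degree at least of order $\ln^4N$. By Chernoff's bound, whp all hubs have degree at least $\ln^3N$.

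Fix a node of such degree. Under the growth rule, each later node has conditional probability at least $c\ln^2N/N$ of being fast, sending its first link to $\mathcal F_0$, and sending its second to the fixed node. All $N/2$ later nodes fail to do so with probability at most $e^{-c\ln^2N}$. A union bound completes the step.

*Step 2: the order of the hubs.* Once one hub has been visited, some fast node is accessible until all of $\mathcal F$ and all fast hubs have been visited. Call *exceptional* the two ends of the seed and the first hub visited. Every other slow hub is visited after every fast hub.

Give the nodes four colors, independently and uniformly. At least one color contains no exceptional node.

*Step 3: a port structure among the retained links.* Generate the weight of the $j$th link of $v$ from its parent by Eq. (2), using independent variables $Y_{vj}$. Give the seed a virtual parent drawn from $P(w)$. Then $w_{vj}>Y_{vj}$ always.

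Call $v$ *strong* if $Y_{v1}>t$ and $Y_{v2}>1$. This has probability $q\asymp p^{1+1/\alpha}$. The first link of a strong node is always retained.

Suppose that a strong fast hub sends its second link to a slow hub, and that neither is exceptional. The sender is visited first, and in its list the second link directly follows the first. So the weight of the second link exceeds $Y_{v1}Y_{v2}>t$, and it is retained too.

Fix a color. Put $n_v=2$ for its strong fast hubs and $b_v=1$ for its slow hubs, with all other values zero. For a color without exceptional nodes, every link produced by these ports is retained.

These marks depend on $\chi_v$, but they are independent for different nodes. The proofs of Lemmas 1–4 therefore apply, with

$$A=\lim\frac{\langle b_v\chi_v^2\rangle}{2m}\asymp1,\qquad B=0,\qquad C\sim\frac{\langle n_v(n_v-1)\rangle}{2m}\asymp q,$$

the averages being taken at large labels $v\le v_1$. Because $\alpha>1$,

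$$L\asymp(\ln N)^{(1+1/\alpha)/2}=o(\ln N).$$

Apply Lemma 4 to the window $[v_1e^{-2L},v_1]$, with a slow hub of the given color among the first $L^3$ nodes as root. Whp this yields, for each of the four colors, a connected set with total inlet size $\Lambda=N^{1/2-o(1)}$.

A node $y>N/2$ has $Y_{y1}>t$ and sends its first link into that set with probability at least $(1+t)^{-1-\alpha}\eta_y\Lambda=N^{-o(1)}$. These events are independent for different $y$. The color without exceptional nodes thus gives $H=N^{1-o(1)}$. Section V A and the bound $W\ge t(H-1)$ give the claims on $S$ and $\Omega$. ∎

## VI. Conclusions

For port models on BA networks, the size of the superhighway is fixed, to leading order in the exponent, by one number $L$ built from the joint tails of adjacent weights. This turns the numerical finding of Ref. [3] into a scaling law with three regimes. In sender models, positive correlation yields only a constant factor below $r_*$ and a power of $N$ above it, while the loss from anticorrelation is bounded. An average such as $\rho$ cannot distinguish these cases. For the recursive assignment itself, the "+" distribution attains the largest possible exponent, $1/2$.

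The results have limits. They are asymptotic and have slowly decaying corrections, so they are not quantitative predictions at $N=10^5$. They concern the size and weight of the superhighway, not conductance or flow. Theorem 3(i) is proved for the priority order and $\alpha>1$. Other visiting orders, including breadth-first search, remain open.
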